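\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\hgt}{\mathrm{ht}}

\title{The symmetric and transitive levels of $\eth$-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

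\begin{document}

\begin{abstract}
Mutchnik showed that a theory in which $n$-$\eth$-independence is symmetric or transitive is $\NSOP_{2^{n+1}+1}$. We sharpen this to a classification. For each $k\geq 5$, we determine which sets of levels $n$ can be the symmetric ones and the right transitive ones in a theory that is $\SOP_k$ and $\NSOP_{k+1}$. Right transitivity at level $n$ implies symmetry and makes all later levels equal to level $n$. Symmetry, in contrast, is subject to no constraint beyond $k\leq 2^{n+1}$. We also construct a theory in which level $1$ is symmetric and level $2$ is not. So for no $n\geq1$ does symmetry at level $n$ imply symmetry at level $n+1$, which answers a question of Mutchnik.
\end{abstract}
\maketitle

\section{Introduction}

Shelah's strong order properties \cite{Sh} measure how closely a theory can approximate a partial order with infinite chains.

\begin{definition}
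Let $k\geq 3$. A theory is $\SOP_k$ if some formula $R(x,y)$ holds of all increasing pairs from an infinite sequence but has no cycle of length $k$. Otherwise it is $\NSOP_k$.
\end{definition}

At the bottom of the hierarchy, independence is well understood. The classes $\NSOP_1$, $\NSOP_2$ and $\NSOP_3$ coincide, by Mutchnik \cite{M2} and Chernikov \cite{Ch}. Kaplan and Ramsey characterize this class both by symmetry \cite{KR1} and by transitivity \cite{KR2} of Kim-independence. One step higher, symmetry of Conant-independence implies $\NSOP_4$ \cite{M1}.

To reach the rest of the hierarchy, Mutchnik \cite{M} introduced relations $\ind^{\eth^n}$. Level $0$ is forking-independence, and level $n+1$ comes from dividing along every Morley sequence for level $n$. His main result is the following.

\begin{fact}[{\cite[Theorems 4.1 and 4.4]{M}}]\label{source}
Let $n\geq1$. If $\ind^{\eth^n}$ is symmetric, left transitive or right transitive in $T$, then $T$ is $\NSOP_{2^{n+1}+1}$. Some $\SOP_{2^{n+1}}$ theory has all three properties.
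\end{fact}

Let $\Sym(T)$ be the set of $n\geq1$ for which $\ind^{\eth^n}$ is symmetric in $T$, and let $\Tr(T)$ be the set of $n\geq 1$ for which it is right transitive. Fact \ref{source} bounds these sets from below but says nothing more about their shape. Section 2 of \cite{M} asks whether symmetry passes from each level to the next, and proves that it does under a stable forking hypothesis.

We first strengthen the conclusion of Fact \ref{source} for right transitivity.

\begin{theorem}\label{trans}
Let $n\geq1$. Then $\ind^{\eth^n}$ is right transitive if and only if it is symmetric and left transitive. In that case $\ind^{\eth^m}=\ind^{\eth^n}$ for all $m\geq n$.
\end{theorem}

Our main theorem says that there are no further restrictions.

\begin{theorem}\label{main}
Let $k\geq5$, and let $X,Y$ be sets of positive integers. There is a complete theory $T$ which is $\SOP_k$ and $\NSOP_{k+1}$, with $\Sym(T)=X$ and $\Tr(T)=Y$, if and only if
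\begin{enumerate}[(i)]
\item $k\leq 2^{n+1}$ for every $n\in X$, and
\item $Y\subseteq X$ and $Y$ is closed upwards.
\end{enumerate}
The theory can be taken countable. The same equivalence holds for $k=4$ if only the levels $n\geq2$ are considered.
\end{theorem}

For example, an $\NSOP_5$ theory can be symmetric at level $2$ and at no later level, or symmetric at every level $n\geq2$ and right transitive at none. Level $1$ needs a different construction.

\begin{theorem}\label{one}
There is a countable theory in which $\ind^{\eth^n}$ is symmetric for every $n\geq1$ except $n=2$. In this theory $\ind^{\eth^2}$ is left transitive.
\end{theorem}

So neither symmetry nor left transitivity alone implies right transitivity. Theorems \ref{main} and \ref{one} also settle the question from \cite{M} at every level.

\begin{corollary}
For every $n\geq1$ there is an $\NSOP_5$ theory in which $\ind^{\eth^n}$ is symmetric and $\ind^{\eth^{n+1}}$ is not.
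\end{corollary}

We do not obtain the full classification for $k=3$, nor for $k=4$ with level $1$ included; see Question \ref{question}.

Several ingredients have precedents. Lemma \ref{witness} adapts the way Kaplan and Ramsey \cite{KR2} obtain witnessing from transitivity. Miguel-G\'omez \cite{MG} relates symmetry to witnessing for relativized Kim-independence, assuming left transitivity among other hypotheses. Our examples are related to the generic structures of Kruckman and Ramsey \cite{KrR} and the generic incidence structures of Conant and Kruckman \cite{CK}. They use finite bounds that disappear on a nonisolated type, a device familiar from nonlow theories \cite{CaK}.

Section 2 collects definitions and basic properties. Section 3 builds the examples and proves Theorem \ref{one}. Section 4 proves Theorems \ref{trans} and \ref{main}.

\section{Definitions and basic properties}

We work in a monster model of a complete, possibly many-sorted theory, and $M$ denotes a small model. We write $a\ind^u_Mb$ if $\tp(a/Mb)$ is finitely satisfiable in $M$. For a relation $\ind$, an \emph{$\ind$-Morley sequence} over $M$ is an $M$-indiscernible sequence $(b_i)$ with $b_i\ind_Mb_{<i}$ for all $i$. The $\ind^u$-Morley sequences are called \emph{coheir sequences}. From now on we drop $\eth$ from the notation.

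\begin{definition}[\cite{M}]
The terms $0$-divides, $0$-forks and $\ind^0$ refer to ordinary dividing and forking. A formula $\varphi(x,b)$, with $b$ finite, \emph{$(n+1)$-divides} over $M$ if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent for every $\ind^n$-Morley sequence $(b_i)$ over $M$ with $b_0=b$. It \emph{$(n+1)$-forks} over $M$ if it implies a finite disjunction of such formulas. We write $a\ind^{n+1}_Mb$ if no formula of $\tp(a/Mb)$ $(n+1)$-forks over $M$.
\end{definition}

These relations are invariant and monotone, and they have finite character. As in \cite{M}, a relation $\ind$ is \emph{right transitive} if, for $M\prec M'$,
\[a\ind_MM'\ \text{ and }\ a\ind_{M'}b\quad\text{imply}\quad a\ind_Mb.\]
It is \emph{left transitive} if $M'\ind_Mb$ and $a\ind_{M'}b$ imply $a\ind_Mb$.

\begin{fact}[{\cite[Lemma 2.1, Proposition 2.2, Fact 4.3]{M}}]\label{basicfact}\leavevmode
\begin{enumerate}
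\item (Right extension.) If $a\ind^n_Mb$, then for every $e$ there is $a'\equiv_{Mb}a$ with $a'\ind^n_Mbe$.
\item (Left extension.) If $n\geq1$ and $a\ind^n_Mb$, then for every $e$ there is $e'\equiv_{Ma}e$ with $ae'\ind^n_Mb$.
\item For $n\geq2$, $n$-forking and $n$-dividing coincide.
\item If $\varphi(x,b)$ is consistent along a coheir sequence over $M$ beginning with $b$, then it does not $1$-fork over $M$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $\ind^n$ implies $\ind^{n+1}$.
\item If $a\ind^n_Mb$, then $\dcl(Ma)\ind^n_M\dcl(Mb)$, and these two sets intersect in $M$.
\item Let $n\geq1$. If $b$ begins an $\ind^n$-Morley sequence over $M$ which is indiscernible over $Ma$, then $a\ind^{n+1}_Mb$. In particular, $b\ind^n_Ma$ implies $a\ind^{n+1}_Mb$.
\item Let $\ind$ be a relation over $M$ with right extension. Suppose that whenever $a\ind_Mb$, no formula of $\tp(a/Mb)$ $n$-divides over $M$. Then $\ind$ implies $\ind^n$.
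\end{enumerate}
\end{lemma}

\begin{proof}
(1) Coheir sequences exist and are $\ind^0$-Morley, so $1$-dividing implies dividing. Inductively, every $\ind^{n-1}$-Morley sequence is $\ind^n$-Morley, so $(n+1)$-dividing implies $n$-dividing.

(2) The first assertion is standard for $n=0$. For $n\geq1$ it follows from extension on both sides. For the second, $x=e$ $n$-divides whenever $e\notin M$: by induction, an $\ind^{n-1}$-Morley sequence beginning with $e$ has distinct terms.

(3) The first assertion follows from Fact \ref{basicfact}(3). If $b\ind^n_Ma$, right extension gives a long sequence with $b_i\equiv_{Ma}b$ and $b_i\ind^n_Mab_{<i}$. Extract an $Ma$-indiscernible sequence by Erd\H{o}s--Rado.

(4) Suppose a formula of $\tp(a/Mb)$ implies a finite disjunction of $n$-dividing formulas. Extend the type to their parameters, preserving $\ind$. The extension contains one of the disjuncts, a contradiction.
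\end{proof}

We will combine examples by taking disjoint unions on separate sorts. By compactness, a theory is $\NSOP_k$ exactly when, for every indiscernible sequence $(a_i)$ and $p=\tp(a_0a_1)$, the type
\[p(x_0,x_1)\cup p(x_1,x_2)\cup\dots\cup p(x_{k-1},x_0)\]
is consistent. So a disjoint union is $\NSOP_k$ if and only if both parts are.

\begin{lemma}\label{union}
In the disjoint union $T\sqcup T'$, we have $aa'\ind^n_{MM'}bb'$ if and only if $a\ind^n_Mb$ in $T$ and $a'\ind^n_{M'}b'$ in $T'$. Hence
\[\Sym(T\sqcup T')=\Sym(T)\cap\Sym(T'),\qquad \Tr(T\sqcup T')=\Tr(T)\cap\Tr(T').\]
\end{lemma}

\begin{proof}
We use induction on $n$. A formula of one part which $n$-divides there also $n$-divides in the union; for $n>0$ this uses the induction hypothesis. This proves one direction.

Conversely, the conjunction of the two relations has right extension. Suppose it holds. Each formula of $\tp(aa'/MM'bb')$ follows from a conjunction $\varphi\wedge\varphi'$ with the same parameters, where $\varphi\in\tp(a/Mb)$ and $\varphi'\in\tp(a'/M'b')$. If $n=0$, both conjuncts are consistent along any indiscernible sequence. If $n>0$, choose for each an $\ind^{n-1}$-Morley sequence along which it is consistent. Pairing the two gives an $\ind^{n-1}$-Morley sequence of the union. Now apply Lemma \ref{basic}(4).
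\end{proof}

\section{Attainability and examples}

\subsection{Amalgamation along paths}

Both of our constructions start from a universal theory $T^-$ of the following form.

The language is countable, has a constant $0$ in each sort, and has no symbol of arity greater than two. The axioms determine the substructure generated by the constants. Instances of binary relations are called \emph{edges}, and the ends of an edge are \emph{neighbors}, whatever its direction.

Apart from their values at constants, the binary functions appear only in \emph{path axioms}. A path axiom concerns a pair $(u,u')$ and a common neighbor $x$. Its hypothesis specifies the two edges and some inequations between unary terms in $u,x,u'$. Its conclusion says either that a binary function takes at $(u,u')$ the value of a given unary term in $x$, or that it takes one of the values $0,x$. In the first case we call the value \emph{forced}. Every other axiom concerns a single element or a single edge.

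Let $(D_i)$ be models of $T^-$, any two of which intersect in the same substructure $C$. A pair is \emph{mixed} if it lies in no single $D_i$. The \emph{free amalgam} is $\bigcup_iD_i$, with no further edges, where a binary function takes at a mixed pair the forced value if there is one, and $0$ otherwise. The common neighbors of a mixed pair lie in $C$, so forced values lie in $C$. A path of length two whose ends are not mixed lies in a single $D_i$. So the free amalgam is a model of $T^-$ provided the path axioms make no conflicting demands at a mixed pair. We will check this in each case, together with the following condition.

\begin{itemize}
\item[$(*)$] Suppose $D\models T^-$ and $D\models\varphi(d,e)$, with $\varphi$ quantifier-free. Then there is a quantifier-free $\psi(y)$, true of $e$, such that whenever $B\models T^-$ and $B\models\psi(e')$, the formula $\varphi(x,e')$ has a solution in some model of $T^-$ extending $B$.
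\end{itemize}

Given $(*)$, let $T$ be $T^-$ together with all the resulting sentences $\forall y\,(\psi(y)\to\exists x\,\varphi(x,y))$. A chain argument embeds any model of $T^-$ in a model of $T$. In models of $T$, the formula $\exists x\,\varphi$ is equivalent to the disjunction of its formulas $\psi$, hence to finitely many of them. So $T$ is complete, eliminates quantifiers, and is the model completion of $T^-$. In particular, any small model of $T^-$ extending a substructure of the monster embeds in the monster over that substructure.

To verify $(*)$ we put $C=\langle e\rangle$, and take a finite $F\subseteq D$ containing $d$, $e$ and the values of all terms of $\varphi$. The elements of $F_0=F\cap C$ are \emph{old}, and the other elements of $F$ are \emph{new}. Old elements are terms in $e$. The formula $\psi$ will say that they are distinct and describe finitely much of their diagram, so we may identify $F_0$ with a subset of $B$. We then adjoin the new elements to $B$, preserving everything used to evaluate $\varphi$.

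For the rest of this subsection, assume that free amalgams exist and that $(*)$ holds. The letters $A,B,H$ denote substructures of the monster containing $M$; by Lemma \ref{basic}(2), it suffices to compute independence for these. A \emph{cross edge} of $(A,B)$ is an edge between $A\setminus M$ and $B\setminus M$.

\begin{lemma}\label{nonforking}
Suppose $B\cap H=M$ and $(B,H)$ has no cross edges. Suppose also that the binary functions take values in $M$ at all pairs with one entry in $B\setminus M$ and the other in $H\setminus M$. Then $B\ind^0_MH$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{basic}(4) to the relation described by the hypotheses. Note that $B\cup H$ is a substructure. Given $H'\supseteq H$, freely amalgamate $B\cup H$ with $H'$ over $H$. The neighbors in $H$ of an element of $B\setminus M$ lie in $M$, so all new forced values lie in $M$. This gives right extension.

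Now let $(H_i)$ be an $M$-indiscernible sequence with $H_0=H$, generating $H^*$. Write $v_i$ for the copy in $H_i$ of $v\in H$. Freely amalgamate $B$ with $H^*$ over $M$. For $u\in B\setminus M$ and $v\in H\setminus M$, change the function values at $(u,v_i)$ and $(v_i,u)$ to the original values at $(u,v)$ and $(v,u)$. This is well defined, since by indiscernibility $v_i=v'_{i'}$ implies $v=v'$.

Each $B\cup H_i$ is now a copy of $B\cup H$. A path joining a changed pair has its middle in $M$, so it lies in one of these copies. Hence we have a model of $T^-$. Embedding it over $H^*$ gives $B'$ with $B'H_i\equiv_MBH$ for all $i$. So $\tp(B/H)$ does not divide over $M$.
\end{proof}

Suppose $A\cap B=M$. Freely amalgamate copies $D_i$ $(i<\omega)$ of $\langle AB\rangle$ over $A$, and embed the result over $D_0=\langle AB\rangle$. Let $B_i$ be the copy of $B$ in $D_i$, and let $H_i=\langle MB_{<i}\rangle$. We call $(B_i)$ the \emph{canonical sequence} of $(A,B)$. It is $A$-indiscernible, by quantifier elimination. Since $A\cup D_{<i}$ is a substructure, it contains $H_i$. So we have:
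\begin{itemize}
\item[$(\dagger)$] $B_i\cap H_i=M$, and the neighbors in $H_i$ of an element of $B_i\setminus M$ lie in $A$. There are no edges between $B_i\setminus M$ and $B_{i'}\setminus M$ for $i\neq i'$.
\end{itemize}

\begin{lemma}\label{levelone}
Suppose $A\cap B=M$. Suppose that in the canonical sequence, every value forced at a mixed pair from $\bigcup_iB_i$ lies in $M$. Then $A\ind^1_MB$.
\end{lemma}

\begin{proof}
Here $H_i=M\cup B_{<i}$, so $(B_i)$ is $\ind^0$-Morley by Lemma \ref{nonforking}. Hence no formula of $\tp(A/B)$ $1$-divides. The hypothesis has right extension: freely amalgamate $\langle AB\rangle$ with $B'\supseteq B$ over $B$, and note that elements of $B'\setminus B$ have no neighbors in $A\setminus M$. Apply Lemma \ref{basic}(4).
\end{proof}

\subsection{A tower of graphs}

Fix $2\leq t\leq\infty$ and a set $X\subseteq\{2,3,\dots\}$ containing every integer $n\geq t$. We define $T^-_{X,t}$.

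There are sorts $V_j$ for $0\leq j<t$. Elements of $V_0$ are called \emph{colors}, and there are functions $s,s^{-1}$ on $V_0$. For $1\leq j<t$ there are a binary relation $R_j$ on $V_j$, also written $x\to y$, and functions
\[\sigma:V_j\to V_{j-1},\quad f:V_j^2\to V_{j-1},\quad g:V_j^2\to V_0,\quad \pi_r:V_j\to V_j\ \ (r<\omega).\]
The \emph{color} of $x\in V_j$ is $cx=\sigma^jx$. Each sort has pairwise disjoint unary predicates $P_r$ $(r<\omega)$. The \emph{height} $\hgt(x)$ is $r$ if $P_r(x)$ holds, and $\infty$ if no $P_r$ holds of $x$.

The constants have height $0$, and all functions other than $s^{\pm1}$ send zeros to zero. The remaining axioms are as follows.
\begin{enumerate}[({A}1)]
\item $s$ is a height-preserving permutation, with inverse $s^{-1}$ and no finite orbits. Also $\hgt(x)\leq\hgt(\sigma x)$.
\item $R_j$ is irreflexive, and it is symmetric if $j\in X\cup\{1\}$. If $j\geq2$ and $x\to y$ in $V_j$, then $\sigma x\to\sigma y$ and $\sigma y\to\sigma x$.
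\item If $x\to y$, $x\to y'$ and $cy\neq cy'$, then $f(y,y')=\sigma x$.
\item If $x\to y$, $x'\to y$ and $\sigma x\neq\sigma x'$, then $g(x,x')=cy$.
\item If $x,y$ are neighbors and $\hgt(x)=r\leq\hgt(y)$ with $r$ finite, then $y\in\{\pi_0x,\dots,\pi_rx\}$.
\end{enumerate}

The idea is that, by (A3), a sequence of differently colored out-neighbors of $x$ generates $\sigma x$. So each step in the definition of $\ind^n$ moves an edge down one sort. The heights allow a model to omit all the relevant colors. Over any other model, colors can be approximated inside the base, and the hierarchy stops at level $2$.

\begin{proposition}\label{tower}
The theory $T^-_{X,t}$ has free amalgams and satisfies $(*)$. Its model completion $T_{X,t}$ is $\NSOP_5$, and has a model in which all heights are finite.
\end{proposition}

\begin{proof}
\emph{Amalgams.} Let $(u,u')$ be mixed. A conflict for $f$ requires $cu\neq cu'$ and elements $x,x'\in C$ with edges to both $u$ and $u'$ such that $\sigma x\neq\sigma x'$. But then (A4), applied in the two pieces, gives $cu=g(x,x')=cu'$. A conflict for $g$ requires $\sigma u\neq\sigma u'$ and elements $y,y'\in C$ with edges from both $u$ and $u'$ such that $cy\neq cy'$. But then (A3) gives $\sigma u=f(y,y')=\sigma u'$. So there are no conflicts.

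\emph{Condition $(*)$.} Add to $F$ the constants of all sorts up to the highest sort meeting $F$, and close under $\sigma,f,g$. Since these functions lower the sort, $F$ stays finite. Let $N_0$ exceed every finite height in $F$ and every $r$ such that $P_r$ or $\pi_r$ occurs in $\varphi$. Put $N=N_0+|F|$. Let $\psi$ give the diagram of $F_0$ in the symbols $0,\sigma,f,g,R_j$ and $P_r$ $(r\leq N)$, together with those equations $sx=y$ and $\pi_rx=y$ $(r<N_0)$ which hold in $F_0$.

Given $B$, freely amalgamate $F$ with $B$ over $F_0$ with respect to $\sigma,f,g,R_j$. By the previous argument, (A2)--(A4) hold. Complete the structure as follows.
\begin{itemize}
\item Adjoin the $s$-orbits in $D$ of the new colors.
\item Each adjoined element keeps its height if this is finite, and otherwise receives height $N$.
\item For new $x$ and $r<N_0$, keep the value $\pi_rx$ if it lies in $F$. Let $\pi_{N_0}x,\dots,\pi_Nx$ list the elements of $F$ in the sort of $x$. Set all other $\pi_rx$ equal to $0$.
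\end{itemize}
This preserves $\varphi$. Old elements of infinite height in $D$ have height greater than $N$ in $B$, so (A1) holds.

For (A5), consider neighbors $x,y$, at least one of them new, whose heights now satisfy $\hgt(x)=r\leq\hgt(y)$. Then $x,y\in F$ and $r\leq N$. If $r=N$, then $x$ is new and $y$ is on its list. If $r<N$, then $r<N_0$, and $\hgt(x)=r\leq\hgt(y)$ also in $D$. So $y=\pi_{r'}x$ in $D$ for some $r'\leq r$, and this value was kept.

Taking $e$ empty and $B=C$, we see that every consistent formula has a solution whose entries have finite height. The omitting types theorem gives a model with all heights finite.

\emph{$\NSOP_5$.} Let $(A_i)$ be an indiscernible sequence of enumerated substructures. The elements of $A_0\cap A_1$ are constant along the sequence. Glue five copies $D_i$ $(i\in\mathbb Z/5)$ of $\langle A_0A_1\rangle$, identifying the copy of $A_1$ in $D_i$ with the copy of $A_0$ in $D_{i+1}$. Add no edges, and define the values at mixed pairs as before. It suffices to show that this is a model of $T^-_{X,t}$.

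The set of pieces containing a given element is a singleton, a consecutive pair, or everything. So if three elements pairwise share a piece, they all lie in one piece. This handles paths whose ends are not mixed.

Now let $x,x'$ be common neighbors of a mixed pair $(u,u')$. The pieces containing $u$ and those containing $u'$ form disjoint arcs covering at most four indices. So at most one consecutive pair of indices meets both arcs, and hence $x$ and $x'$ share a piece. Therefore each of $\{x,x',u\}$ and $\{x,x',u'\}$ lies in a piece, and the argument for amalgams excludes a conflict.
\end{proof}

Call a model \emph{standard} if all its elements have finite height.

\begin{proposition}\label{standard}
Let $M$ be standard and $n\geq1$. Then $A\ind^n_MB$ if and only if $A\cap B=M$ and there are no $a\in A\setminus M$ and $b\in B\setminus M$ with $R_n(a,b)$. The last condition is vacuous for $n\geq t$.
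\end{proposition}

\begin{proof}
By Lemma \ref{basic}(2) we may assume $A\cap B=M$. By (A5), both ends of a cross edge have infinite height. By (A1), so do their images under powers of $\sigma$, which therefore lie outside $M$. Thus a cross edge in $V_j$ gives cross edges in both directions in each of $V_1,\dots,V_{j-1}$.

For necessity, we show by induction on $n$ that $R_n(x,b)$ $n$-divides over $M$ whenever $\hgt(b)=\infty$. Suppose that $(b_i)$ is $\ind^{n-1}$-Morley over $M$ with $b_0=b$, and that $R_n(a,b_i)$ for all $i$. The colors $cb_i$ lie outside $M$, so they are distinct. By (A5), $\hgt(a)=\infty$, and so $\hgt(\sigma a)=\infty$. By (A3),
\[\sigma a=f(b_0,b_1)=f(b_2,b_3).\]
If $n=1$, base monotonicity and left transitivity of forking give $b_2b_3\ind^0_Mb_0b_1$. So $\sigma a\in M$, a contradiction. If $n>1$, then $R_{n-1}(\sigma b_2,\sigma a)$ by (A2), and $R_{n-1}(x,\sigma a)$ $(n-1)$-divides by induction. This contradicts $b_2\ind^{n-1}_Mb_0b_1$.

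We prove sufficiency by induction on $n$. If $n=1$, there are no cross edges at all, since $R_1$ is symmetric. So Lemma \ref{levelone} applies.

Let $n\geq2$. There is no cross edge from $A$ to $B$ in any $V_j$ with $j\geq n$. Take the canonical sequence. Let $U$ consist of $M\cup B_{<i}$ together with all elements of the free amalgam in the sorts $V_0,\dots,V_{n-2}$. We claim that $U$ is a substructure. The only case to check is a forced value $f(u,u')=\sigma x$ at a mixed pair from $B_{<i}$ in a sort $V_j$ with $j\geq n$. Here $x\in A$ and $x\to u$, so $x\in M$ and the value lies in $M$.

Hence $H_i\cap V_{n-1}\subseteq M\cup B_{<i}$. By $(\dagger)$, the pair $(B_i,H_i)$ has no cross edge in $V_{n-1}$. So $B_i\ind^{n-1}_MH_i$ by induction, and $A\ind^n_MB$ by Lemma \ref{basic}(3).
\end{proof}

\begin{proposition}\label{nonstandard}
Let $M$ be nonstandard and $n\geq2$. Then $A\ind^n_MB$ if and only if $A\cap B=M$.
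\end{proposition}

\begin{proof}
Assume $A\cap B=M$. By Lemma \ref{basic} it suffices to prove $A\ind^2_MB$.

\emph{Step 1: if all colors of $A$ and $B$ lie in $M$, then $A\ind^1_MB$.} We check the hypothesis of Lemma \ref{levelone}. A forced value of $g$ is a color of $A$, so it lies in $M$. Suppose $x\in A$ forces $f(u_i,u'_{i'})=\sigma x$, where $u_i,u'_{i'}$ are copies of $u,u'\in B$. Colors in $M$ are unchanged by copying, so $cu\neq cu'$. Then $\sigma x=f(u,u')\in A\cap B=M$.

\emph{Step 2: every $\varphi(x,b)\in\tp(A/B)$ is realized in some $A'$ such that $A'\cap B=M$ and all colors of $A'$ lie in $M$.} We may take $\varphi$ quantifier-free; let $a\in A$ realize it. Every model has colors of each finite height, and $M$ also has one of infinite height.

Let $\rho$ map each $s$-orbit of colors in $A\setminus M$ to an orbit in $M$ of the same height, commuting with $s$. Let $\rho$ fix every other element of $D=\langle AB\rangle$. As orbits are infinite, we can make $\rho$ injective on the finitely many values of terms in $\varphi(a,b)$.

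Form $D'$ from $D$ by deleting the colors in $A\setminus M$ and replacing each function value by its image under $\rho$. Identifying colors preserves the conclusions of (A3) and (A4), and creates no new instances of their hypotheses. The other axioms are unaffected. So $D'$ is a model of $T^-_{X,t}$ extending $B$, and it satisfies $\varphi(\rho a,b)$. Embed it over $B$, and let $A'$ be the image of $\rho(A)$.

\emph{Step 3: if all colors of $B$ lie in $M$, then $A\ind^1_MB$.} By Steps 1 and 2, each formula of $\tp(A/B)$ has a solution that is $\ind^1$-independent from $B$. So none of them $1$-forks.

In general, take $\varphi$ and $A'$ as in Step 2. Step 3, with the sides exchanged, gives $B\ind^1_MA'$. So $A'\ind^2_MB$ by Lemma \ref{basic}(3), and $\varphi$ does not $2$-fork.
\end{proof}

\begin{corollary}\label{spectrum}
In $T_{X,t}$, let $n\geq2$. Then $\ind^n$ is symmetric if and only if $n\in X$. If $n\geq t$, then $\ind^n$ is right transitive. If $n<t$, then $\ind^n\neq\ind^{n+1}$.
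\end{corollary}

\begin{proof}
Propositions \ref{standard} and \ref{nonstandard} give symmetry for $n\in X$. For $n\geq t$, they show that over every model $\ind^n$ is the relation $\langle Ma\rangle\cap\langle Mb\rangle=M$, which is right transitive.

Let $n<t$, and let $M$ be standard. Adjoin elements $a_j,b_j\in V_j$ for $0\leq j\leq n$, and disjoint $s$-orbits for $a_0$ and $b_0$, all of infinite height. Put $\sigma a_j=a_{j-1}$ and $\sigma b_j=b_{j-1}$, and let all other new function values be $0$. Add the edge $a_n\to b_n$ and just those further edges required by (A2). This is a model of $T^-_{X,t}$, since each new element has at most one neighbor.

Let $A=\langle Ma_n\rangle$ and $B=\langle Mb_n\rangle$. By Proposition \ref{standard}, $A\ind^n_MB$ fails and $A\ind^{n+1}_MB$ holds. If $n\notin X$, then $B\ind^n_MA$ also holds.
\end{proof}

\subsection{Lines inside cells}

The theory $T^-_{\mathrm{cell}}$ has three sorts: \emph{points} $p$, \emph{lines} $l$ and \emph{cells} $\gamma$. The edges are written $p\in l$ and $p\in\gamma$. There are cell-valued functions $c(l)$ and $f(p,p')$, and a point-valued function $h(l,\gamma)$. All functions send zeros to zero, and the other axioms are as follows.
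\begin{enumerate}[({B}1)]
\item If $p\in l$, then $p\in c(l)$. No point lies in the cell $0$.
\item If $p\neq p'$ both lie on $l$, then $f(p,p')=c(l)$.
\item If $p\neq p'$ both lie in $\gamma$, then $f(p,p')\in\{0,\gamma\}$.
\item If $p\in l$, $p\in\gamma$ and $\gamma\neq c(l)$, then $h(l,\gamma)=p$.
\end{enumerate}
So each line lies in its own cell, and meets any other cell in at most one point.

\begin{proposition}
The theory $T^-_{\mathrm{cell}}$ has free amalgams and satisfies $(*)$.
\end{proposition}

\begin{proof}
A conflict at a mixed pair of points $(p,p')$ requires a common line $l\in C$ and a common cell $\gamma\in C$ with $\gamma\neq c(l)$. This includes the case of two lines with different cells. Then $p=h(l,\gamma)\in C$, which is impossible.

A conflict at a mixed pair $(l,\gamma)$ requires $\gamma\neq c(l)$ and distinct points $p,p'\in C$ lying in both $l$ and $\gamma$. Then $f(p,p')=c(l)\neq0$ in one piece and $f(p,p')\in\{0,\gamma\}$ in the other, which is also impossible.

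For $(*)$, add the constants to $F$ and close under $c$. Let $\psi$ record which edges hold in $F_0$, and all function values on $F_0$ which lie in $F_0$. Give $B\cup F$ the edges of $B$ and of $F$. Keep the function values of $B$, and those values of $D$ on $F$ which lie in $F$. At the remaining pairs from $F$ that contain a new element, use the value $0$.

A path axiom applied to a path in $F$ allows only values in $F$. So these paths still satisfy the axioms. In particular, if such a path has old ends, the relevant value lies in $F_0$ and is the same in $D$ and $B$.

Any other path not contained in $B$ joins a new element to an element of $B\setminus F_0$ through an old element. At pairs consisting of a new element and an element of $B\setminus F_0$, use the forced value, or else $0$. The two arguments above again exclude conflicts. In the first, apply (B4) in $D$ to the new point. In the second, $p$ and $p'$ are old and have a new common neighbor, so $f(p,p')$ is the same in $D$ and $B$.
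\end{proof}

Let $T_{\mathrm{cell}}$ be the model completion. Call a cross edge $p\in l$ between a point and a line \emph{loose} if $c(l)\notin M$.

\begin{proposition}\label{cell}
Let $M\models T_{\mathrm{cell}}$ and $A\cap B=M$.
\begin{enumerate}
\item $A\ind^1_MB$ if and only if there is no loose edge.
\item $A\ind^2_MB$ if and only if no loose edge has its point in $A$.
\item $A\ind^3_MB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $p\in l$ is loose, with $l\in A$ and $p\in B$. Then $p$ lies in no cell $\gamma$ of $M$, since otherwise $p=h(l,\gamma)\in A$. If an $\ind^0$-Morley sequence $(p_i)$ beginning with $p$ lay on a line $l'$, then
\[c(l')=f(p_0,p_1)=f(p_2,p_3)\]
would be a cell of $M$ containing $p$. So the formula $p\in y$ $1$-divides, and $A\ind^1_MB$ fails.

Next suppose $p\in l$ is loose, with $p\in A$ and $l\in B$. By (B2), at most one point of $M$ lies on $l$. Let $\varphi(x,l)$ say that $x$ lies on $l$ and is not that point. Suppose $p'$ satisfies $\varphi(x,l_i)$ for all $i$, where $(l_i)$ is an $\ind^1$-Morley sequence beginning with $l$. The cells $c(l_i)$ are distinct, so $p'=h(l_0,c(l_1))$. Since $p'\notin M$, the edge $p'\in l_2$ is loose for the pair $(\langle Ml_2\rangle,\langle Ml_0l_1\rangle)$. By the previous paragraph, this contradicts $l_2\ind^1_Ml_0l_1$. So $\varphi$ $2$-divides, and both $A\ind^2_MB$ and $A\ind^1_MB$ fail. This proves necessity in (1) and (2).

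For sufficiency in (1), we check the hypothesis of Lemma \ref{levelone}. Only common neighbors in $A\setminus M$ need attention. If such a neighbor is a line, then its cell is in $M$, because no edge is loose. If it is a point $p$, then $p$ lies on a line $l\in B\setminus M$ and in a cell $\gamma\in B\setminus M$. As $c(l)\in M$, we have $\gamma\neq c(l)$. So $p=h(l,\gamma)\in B$, which is impossible.

For (2) and (3), take the canonical sequence. No function has lines as values, so the lines of $H_i$ lie in $M\cup B_{<i}$. By $(\dagger)$, no point of $B_i\setminus M$ lies on a line of $H_i\setminus M$. Also by $(\dagger)$, any point of $H_i\setminus M$ on a line of $B_i\setminus M$ belongs to $A$.

Under the condition in (2), the pair $(B_i,H_i)$ therefore has no loose edge. So $(B_i)$ is $\ind^1$-Morley, and $A\ind^2_MB$. In general, no loose edge of $(B_i,H_i)$ has its point in $B_i$. So $(B_i)$ is $\ind^2$-Morley by (2), and $A\ind^3_MB$.
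\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Proposition \ref{cell} and Lemma \ref{basic}, $\ind^n$ is symmetric in $T_{\mathrm{cell}}$ for $n=1$ and for $n\geq3$. Adjoin to a model $M$ a line $l$, a cell $c(l)$, and a point $p$ lying in both, with all other new function values $0$. Then $l\ind^2_Mp$ holds and $p\ind^2_Ml$ fails.

For left transitivity, suppose $M\prec M'\subseteq A$, with $M'\ind^2_MB$ and $A\ind^2_{M'}\langle M'B\rangle$. Then $A\cap B=M'\cap B=M$. Suppose $p\in l$ is loose over $M$, with $p\in A$ and $l\in B$. Then $l,c(l)\notin M'$. If $p\in M'$, this contradicts the first independence, and otherwise it contradicts the second.
\end{proof}

\section{Constraints on symmetry and transitivity}

We turn to Theorem \ref{trans}, working in an arbitrary complete theory $T$. All tuples in this section, other than models, are finite.

\begin{lemma}\label{witness}
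Suppose $\ind^n$ is right transitive. If $(b_i)$ is $\ind^n$-Morley over $M$ and indiscernible over $Ma$, then $b_0\ind^n_Ma$.
\end{lemma}

\begin{proof}
Extend the sequence to length $\kappa=(|M|+|T|)^+$. Build a continuous chain $(M_i)_{i<\kappa}$ of models of size less than $\kappa$, with $M_0=M$, and tuples $b'_i\in M_{i+1}$ such that
\[b'_{\leq i}\equiv_Mb_{\leq i}\quad\text{and}\quad b'_i\ind^n_MM_i.\]
At stage $i$, the first condition gives $b'_i\ind^n_Mb'_{<i}$, and right extension then arranges the second. Choose $a'$ with $a'b'_{<\kappa}\equiv_Mab_{<\kappa}$.

By closing off, find $\delta<\kappa$ such that every formula over $M_\delta a'$ which is realized in $\bigcup_iM_i$ is realized in $M_\delta$. Then $b'_\delta\ind^u_{M_\delta}a'$, so $b'_\delta\ind^n_{M_\delta}a'$. Right transitivity gives $b'_\delta\ind^n_Ma'$. Finally, $a'b'_\delta\equiv_Mab_0$.
\end{proof}

The relation $a\ind^n_Mb$ provides a Morley sequence for each formula of $\tp(a/Mb)$ separately, and a limit of these sequences need not be $\ind^{n-1}$-Morley. We handle this with an ultrapower, at the cost of one level. Types are computed in the ultrapower of the monster, and $M^*$ denotes the ultrapower of $M$.

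\begin{lemma}\label{ultra}
Suppose $a_j\ind^m_Mb_j$ for all $j\in J$, where the $a_j$ have fixed sorts and so do the $b_j$. Let $a,b$ be their classes modulo an ultrafilter on $J$. Then $a\ind^{m+1}_{M^*}b$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, each $b_j$ begins a coheir sequence over $M$ which is indiscernible over $Ma_j$. By \L o\'s's theorem, the ultraproduct of these is a coheir sequence over $M^*$, indiscernible over $M^*a$. Apply Fact \ref{basicfact}(4).

Let $m\geq1$ and $\varphi(x,e)\in\tp(a/M^*b)$. Represent $e$ by tuples $e_j$ from $Mb_j$. For almost all $j$, the formula $\varphi(x,e_j)$ is consistent along an $\ind^{m-1}$-Morley sequence over $M$ beginning with $e_j$. By induction, the ultraproduct of these sequences is $\ind^m$-Morley over $M^*$, and $\varphi$ is consistent along it. So $\varphi(x,e)$ does not $(m+1)$-divide over $M^*$. By Fact \ref{basicfact}(3), it does not $(m+1)$-fork.
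\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Symmetry and left transitivity clearly give right transitivity. Assume that $\ind^n$ is right transitive.

We first prove symmetry. Let $a\ind^n_Mb$. For each $\varphi\in\tp(a/Mb)$, choose an $\ind^{n-1}$-Morley sequence $I_\varphi$ over $M$ beginning with $b$, and a tuple $a_\varphi$ realizing $\varphi$ along it. By Ramsey's theorem and compactness, we may assume that $I_\varphi$ is indiscernible over $Ma_\varphi$.

Take an ultrafilter on $\tp(a/Mb)$ containing each set $\{\psi:\psi\vdash\varphi\}$. Let $I$ and $a^*$ be the resulting ultraproducts. Then $a^*\equiv_{Mb}a$, and $I$ begins with $b$ and is indiscernible over $M^*a^*$. By Lemma \ref{ultra}, $I$ is $\ind^n$-Morley over $M^*$. So Lemma \ref{witness} gives
\[b\ind^n_{M^*}a^*.\]
By \L o\'s's theorem, $M^*\ind^u_Mb$. Hence $M^*$ begins a coheir sequence over $M$ which is indiscernible over $Mb$. Fact \ref{basicfact}(4) gives $b\ind^1_MM^*$, and so $b\ind^n_MM^*$. Right transitivity yields $b\ind^n_Ma^*$, and therefore $b\ind^n_Ma$. Thus $\ind^n$ is symmetric, and so also left transitive.

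Now suppose $\varphi(x,b)$ does not $(n+1)$-divide over $M$. Then $b$ begins an $\ind^n$-Morley sequence over $M$ which is indiscernible over $Ma'$, for some $a'$ satisfying $\varphi(x,b)$. By Lemma \ref{witness} and symmetry, $a'\ind^n_Mb$. So $\varphi(x,b)$ does not $n$-fork over $M$. With Lemma \ref{basic}(1), this gives $\ind^{n+1}=\ind^n$. Each level is determined by the preceding one, so all later levels agree as well.
\end{proof}

To prescribe the position in the $\SOP_k$ hierarchy, we use the theory $U_k$ of the generic metric space with distances in $\{0,\dots,k\}$, introduced by Casanovas and Wagner \cite{CW}.

\begin{fact}\label{urysohn}
For $k\geq3$, the theory $U_k$ is $\SOP_k$ and $\NSOP_{k+1}$ \cite{CT}. If $n\geq1$ and $k\leq2^{n+1}$, then in $U_k$ we have $a\ind^n_Mb$ if and only if $a\cap b\subseteq M$ \cite[Theorem 3.2]{M}. In particular, $\ind^n$ is then symmetric and right transitive.
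\end{fact}

The inequality is printed in reverse in the statement of \cite[Theorem 3.2]{M}. The version above is the one proved there.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) is necessary by Fact \ref{source}, since $\SOP_{m+1}$ implies $\SOP_m$. Condition (ii) is necessary by Theorem \ref{trans}.

Conversely, let $k\geq4$, and let $X,Y\subseteq\{2,3,\dots\}$ satisfy (i) and (ii). For $k\geq5$, this restriction on $X$ and $Y$ already follows from (i) and (ii). Let $t=\min Y$, with $t=\infty$ if $Y$ is empty, and put
\[T=T_{X,t}\sqcup U_k.\]
By Proposition \ref{tower} and Fact \ref{urysohn}, $T$ is $\SOP_k$ and $\NSOP_{k+1}$.

By Corollary \ref{spectrum} and Theorem \ref{trans}, the symmetric levels $n\geq2$ of $T_{X,t}$ are exactly those in $X$, and the right transitive ones are exactly those in $Y$. By (i), every level in $X$ is symmetric and right transitive in $U_k$. So Lemma \ref{union} gives
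\[\Sym(T)\setminus\{1\}=X,\qquad\Tr(T)\setminus\{1\}=Y.\]
If $k\geq5$, then $1$ belongs to neither $\Sym(T)$ nor $\Tr(T)$, by Fact \ref{source}.
\end{proof}

In $\NSOP_3$ theories, every level $n\geq1$ is Kim-independence (see \cite[Section 3]{M} and \cite{Ch}). So among theories with a finite position in the hierarchy, only the cases $k=3,4$ remain.

\begin{question}\label{question}
Which pairs $(\Sym(T),\Tr(T))$ occur for theories that are $\SOP_3$ and $\NSOP_4$? Which sets containing $1$ occur as $\Sym(T)$? In particular, if $\ind^{\eth^1}$ and $\ind^{\eth^2}$ are both symmetric, must $\ind^{\eth^3}$ be symmetric?
\end{question}

\end{document}
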